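\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[square,authoryear]{natbib}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hn}{\mathcal{H}^{n-1}}
\newcommand{\J}{\mathbf{J}_{\rm Sing}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\pv}{p.v.}

\begin{document}

\title{Completeness of the Singular Solution Momentum Map\\
(Sheets, Cantor Dust and General Measures)\\
for the EPDiff Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The EPDiff equation describes the geodesics of the right invariant $H^1$
metric on the diffeomorphism group of $\R^n$. Holm and Marsden showed that
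its singular solution ansatz, which places the momentum on a moving
submanifold, is a momentum map. They deduced formally that canonical
Hamiltonian equations for the submanifold produce solutions of EPDiff.

We extend this momentum map from submanifolds to arbitrary measures. We
prove, for every $n\ge2$, that it then yields \emph{all} measure-valued
solutions whose velocity is initially Lipschitz and has a Lipschitz norm
that is integrable in time. If the momentum of such a weak solution is
initially a finite measure, then it remains one, and it is the image of a
solution of the canonical equations, with the force given by a principal
value. The converse also holds. In every dimension the result fails if $L^1$
in time is replaced by weak $L^1$.

We also prove a uniqueness theorem and a Kelvin theorem for these solutions,
and we show that the $(n-1)$-dimensional part of their momentum always lies
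on rectifiable sheets. Finally, we construct solutions carried by Cantor
sets and find the exact range of dimensions in which this is possible.
\end{abstract}

\tableofcontents

\section{Introduction}

The subject of this paper is the EPDiff equation on $\R^n$, $n\ge2$,
\begin{equation}\label{epdiff}
\partial_t m+\partial_j(u_j\,m)+Du^T m=0,\qquad m=Au,\quad A=1-\Delta .
\end{equation}
Here $u$ is the velocity, $m$ is the momentum,
$(Du)_{ij}=\partial_ju_i$, and repeated indices are summed. The length scale
in $A$ has been normalized to one. For $n=1$, (\ref{epdiff}) is the shallow
water equation of \citet{CH}, whose peakons have momenta that are sums of
point masses. We ask what the solutions with measure-valued momentum are when
$n\ge2$.

\paragraph{Review of the Singular Solution Ansatz.}
\citet{HS} proposed solutions of the form
\begin{equation}\label{ansatz}
m=\J(Q,P)=\int_S P(s)\,\delta\big(x-Q(s)\big)\,d\mu(s),
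\end{equation}
where $S$ is a manifold with volume element $\mu$ and $Q:S\to\R^n$ is an
embedding. The main theorem of \citet{HM} identifies $\J$ as the equivariant
momentum map for the action of the diffeomorphism group on
$T^*\operatorname{Emb}(S,\R^n)$. It is therefore a Poisson map, and formally
it sends solutions of Hamilton's equations for $(Q,P)$ to solutions of
(\ref{epdiff}).

This leaves two questions. First, the Green's function of $A$ is unbounded,
and the integral giving the force in Hamilton's equations is not absolutely
convergent even on a smooth hypersurface. One must decide what it means.
Second, the argument runs in one direction. It does not say that a solution
which starts in the form (\ref{ansatz}) has to keep this form, and it does
not concern measures that have no smooth structure. We answer both questions
for solutions with Lipschitz velocity. This class contains the peaked
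profiles generated by smooth closed sheets.

\paragraph{Outline of the paper.}
The definitions are collected in \S\ref{sec:weak}. Our results are the
following.
\begin{enumerate}
\item In \S\ref{sec:persist} we show that the momentum of a Lipschitz
solution is a finite measure at all times if it is one initially.
\item In \S\ref{sec:force} we show that the force exerted by such a measure
on itself is a principal value, which exists almost everywhere with respect
to the measure. There is no hypothesis on its sign or its support.
\item In \S\ref{sec:main} we prove the main result, Theorem~\ref{thm:main}:
\emph{the measure-valued Lipschitz solutions are exactly the Lipschitz
images under $\J$ of solutions of the canonical equations}. We prove that a
solution with bounded Lipschitz norm is unique in this class, and that our
hypothesis on time integrability is sharp.
\item In \S\ref{sec:geom} we split the momentum into sheet, Cantor and
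absolutely continuous parts, each of which is carried by the flow. We also
prove the conservation law that corresponds to the second leg of the
Holm--Marsden dual pair.
\item In \S\ref{sec:smooth} we show that the canonical equations are a smooth
ordinary differential equation for a class of measures that includes
fractals of every dimension between $n-1$ and $n$. The bound $n-1$ is
optimal.
\item In \S\ref{sec:future} we list what remains open.
\end{enumerate}

\paragraph{Historical Note.}
In one dimension, a momentum that is a finite measure always has Lipschitz
velocity and a bounded interaction kernel. Existence and uniqueness in that
case are due to \citet{CM} and \citet{Da}; see \citet{DKT} for general
Lipschitz data. In higher dimensions, measure-valued momenta are standard
for metrics of high order, whose Green's functions are regular \citep{MTY}.
For the $H^1$ metric, local well-posedness is known in Sobolev and Besov
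spaces of $C^1$ velocities \citep{GB,CL,YY}, and smooth solutions can break
down \citep{LYZ}. On the geometric side, \citet{GV} proved the dual pair
property for smooth embeddings with nowhere vanishing $P$, and \citet{HV}
describe coadjoint orbits obtained from it. We know of no earlier converse
to the Holm--Marsden construction for the $H^1$ metric with $n\ge2$.

Our commutator estimates follow the method of \citet{DL} and \citet{CET}.
The deep input is the theory of the Riesz transform in codimension one, above
all the theorem of \citet{NToV}. What we use from it is stated as
Theorem~\ref{thm:riesz}.

\section{The EPDiff Equation in Weak Form}\label{sec:weak}

\paragraph{Notation.}
We write $U=(u,Du)$, so that $\|u\|_{H^1}=\|U\|_2$. The total variation of a
measure is $\|m\|=|m|(\R^n)$, and $\#$ denotes push-forward of measures. We
set $\delta_h\phi=\phi(\cdot+h)-\phi$ and $\phi_\e=\rho_\e*\phi$, where
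$\rho_\e$ is the Gaussian probability density with covariance $\e^2I$.
Lipschitz functions are identified with their continuous representatives.
If $u\in H^1$ and $m=Au$ is a finite measure, then truncation and
mollification give
\begin{equation}\label{pairing}
\langle u,w\rangle_{H^1}=\int w\cdot dm
\qquad\text{for bounded continuous } w\in H^1 .
\end{equation}

\paragraph{Weak Solutions.}
For $u\in H^1$ the products in (\ref{epdiff}) are defined as distributions by
\begin{align}
u_jm_i&=u_ju_i+\nabla u_j\cdot\nabla u_i-\Div(u_j\nabla u_i),\label{flux}\\
f&=\Div\Pi(U),\qquad
\Pi_{ik}(U)=\tfrac12|U|^2\delta_{ik}-\partial_iu\cdot\partial_ku .
\label{stress}
\end{align}
For smooth $u$ one has $f=Du^Tm$. Formula (\ref{flux}) says that
$\langle u_jm_i,\phi\rangle=\langle u_i,u_j\phi\rangle_{H^1}$. By
(\ref{pairing}), it is the usual product when $u$ is Lipschitz and $m$ is a
finite measure. A \emph{weak solution} on $[0,T]$ is a weakly continuous
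curve in $H^1(\R^n;\R^n)$ such that
\begin{equation}\label{weak}
\partial_tm+\partial_j(u_jm)+f=0
\end{equation}
in distributions on $(0,T)\times\R^n$. It is a \emph{Lipschitz solution} if
$L(t)=\|U(t)\|_\infty$ satisfies
\begin{equation}\label{lip}
L(0)<\infty,\qquad \Lambda(T)<\infty,
\qquad\text{where }\ \Lambda(t)=\int_0^tL(\tau)\,d\tau .
\end{equation}
The flow $\eta_t$ of a Lipschitz solution is then a bi-Lipschitz
homeomorphism of $\R^n$ with constant $e^{\Lambda(t)}$.

\paragraph{The Green's Function.}
The Green's function of $A$ is
$G=\int_0^\infty e^{-\tau}\rho_{\sqrt{2\tau}}\,d\tau$. It is positive, lies
in $W^{1,1}$, has integral one, and satisfies $G_\e\le e^{\e^2/2}G$. With
$c_n=1/|S^{n-1}|$, the standard estimates give
\begin{gather}
G(z)\le C\min\big(|z|^{3/2-n},|z|^{1-n}\big),\qquad
|\nabla^jG(z)|\le C_j|z|^{2-n-j}\quad(j\ge1),\label{Gbounds}\\
\nabla G(z)=-c_n\frac{z}{|z|^n}+W(z),\qquad |W|\le C(1+G).\label{Gsplit}
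\end{gather}

\paragraph{The Canonical Equations over a Measure Space.}
Let $(S,\mu)$ be any finite measure space. For measurable $Q:S\to\R^n$ and
$P\in L^1(\mu;\R^n)$, we read (\ref{ansatz}) as $\J(Q,P)=Q_\#(P\mu)$, that is,
\[
\langle\J(Q,P),X\rangle=\int_SP\cdot X(Q)\,d\mu .
\]
As in \citet{HM}, this is the momentum map formula for the cotangent lift
$(Q,P)\mapsto(\varphi\circ Q,D\varphi(Q)^{-T}P)$ of the action of a
diffeomorphism $\varphi$. The collective Hamiltonian is
$H(Q,P)=\frac12\|\J(Q,P)\|_{H^{-1}}^2$, and the \emph{canonical equations} are
\begin{equation}\label{canon}
\begin{aligned}
\dot Q(s)&=\int_S G\big(Q(s)-Q(s')\big)P(s')\,d\mu(s'),\\
\dot P(s)&=-\lim_{r\to0}\int_{|Q(s)-Q(s')|>r}
\big(P(s)\cdot P(s')\big)\,\nabla G\big(Q(s)-Q(s')\big)\,d\mu(s').
\end{aligned}
\end{equation}
A \emph{solution} of (\ref{canon}) is a pair that is measurable in $(t,s)$
and absolutely continuous in $t$, with $P(t)\in L^1(\mu)$ for each $t$. We
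require that for almost every $(t,s)$ the first integral converge absolutely,
the limit exist, and both equations hold.

\section{Persistence of Measure-valued Momentum}\label{sec:persist}

At positive times, the momentum of a Lipschitz solution is only known to be
a distribution of order one. It cannot be pushed forward by $\eta_t$ or
multiplied by $Du$. Our first task is to remove this obstacle.

\begin{proposition}\label{prop:persist}
Let $u$ be a Lipschitz solution for which $m(0)$ is a finite measure. Then
$m(t)$ is a finite measure for every $t\in[0,T]$, and
$\sup_t\|m(t)\|<\infty$. Moreover, $\|u(t)\|_{H^1}$ is constant.
\end{proposition}

\begin{proof}
Constants may depend on the solution, but not on $t$ or on $\e\in(0,1]$.

\smallskip\noindent\emph{Step 1: a transport equation for $U$.}
The identity
\[
\partial_j(u_j\partial_ku)-\partial_k(u_j\partial_ju)
=(\Div u)\,\partial_ku-(\partial_ku_j)\,\partial_ju
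\]
extends by density to all $u\in H^1$. Applying it to the last term of
(\ref{flux}), we rewrite (\ref{weak}) as
\[
\partial_tu+u\cdot\nabla u=g,\qquad
g=A^{-1}\big(\Phi_0(U)+\partial_k\Phi_k(U)\big),
\]
where $\Phi_0,\dots,\Phi_n$ are homogeneous quadratic maps with constant
coefficients. Differentiating and using the identity again gives
\[
\partial_tU+u\cdot\nabla U=N,\qquad N=\big(g,\;Dg-(Du)^2\big),
\]
where $u\cdot\nabla U$ means $\partial_j(u_jU)-(\Div u)U$. The operator
$A^{-1}:H^{-1}\to H^1$ is bounded and commutes with translations, so
\begin{equation}\label{Nbound}
\|N\|_2\le CL\|U\|_2,\qquad \|\delta_hN\|_2\le CL\|\delta_hU\|_2 .
\end{equation}
Weak solutions in $L^\infty_tL^2$ of a linear transport equation with
velocity in $L^1_tW^{1,\infty}$ are unique \citep{DL}. Hence
\begin{equation}\label{duhamel}
U(t)=U(0)\circ\eta_t^{-1}
+\int_0^tN(\tau)\circ\eta_\tau\circ\eta_t^{-1}\,d\tau .
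\end{equation}
In particular, $\frac{d}{dt}\|U\|_2^2=\int(2U\cdot N+|U|^2\Div u)$. The
right side is a functional of $u(t)$ that is continuous for convergence of
$U$ in $L^2\cap L^4$. On fields in $H^\infty$ it equals
$-2\langle\partial_j(u_jm)+Du^Tm,u\rangle=0$. By mollification it vanishes
whenever $L(t)<\infty$, so the energy is constant.

\smallskip\noindent\emph{Step 2: half a derivative for $U$.}
Put $[\phi]_\e=\e\|\phi\|_2+\sup_{|h|\le\e}\|\delta_h\phi\|_2$. Uniformly in
$\e$, this norm is equivalent to
\[
\inf\{\|\phi^0\|_2+\e\|\phi^1\|_{H^1}:\ \phi=\phi^0+\phi^1\};
\]
to bound the infimum, take $\phi^1=\phi_\e$. Composition with a bi-Lipschitz
map is bounded on $L^2$ and on $H^1$, hence bounded for $[\,\cdot\,]_\e$
uniformly in $\e$. By (\ref{Nbound}) and (\ref{duhamel}),
\[
[U(t)]_\e\le C[U(0)]_\e+C\int_0^tL(\tau)[U(\tau)]_\e\,d\tau .
\]
At time zero, (\ref{pairing}) gives
$\|\delta_hU\|_2^2=\int\delta_hu\cdot d(\delta_hm)\le2|h|L(0)\|m(0)\|$.
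Gronwall's inequality now yields
\begin{equation}\label{half}
[U(t)]_\e\le C\e^{1/2}.
\end{equation}
Subdividing the increment $z$, we get
$\|\delta_zU\|_2\le C\e^{1/2}(1+|z|/\e)$ for all $z$. It follows that
\begin{equation}\label{increments}
\begin{aligned}
\|U(\cdot+z)-U_\e\|_2&\le C\e^{1/2}(1+|z|/\e),\\
\|u(\cdot+z)-u_\e-Du_\e\,z\|_2&\le C\e^{3/2}(1+|z|/\e)^2 .
\end{aligned}
\end{equation}
For the second line, use
$\delta_zu-Du\,z=\int_0^1(\delta_{\theta z}Du)z\,d\theta$. Averaging this
identity against the even kernel $\rho_\e(z)$ also gives
$\|u_\e-u\|_2\le C\e^{3/2}$, and the first line controls $Du-Du_\e$.

\smallskip\noindent\emph{Step 3: the mollified equation.}
We claim that
\begin{equation}\label{mollified}
\partial_tm_\e+\partial_j(u_{\e,j}\,m_\e)
=-Du_\e^Tm_\e-\e^2(\partial_lu_{\e,j})\,\partial_j\partial_lm_\e-E^1-E^2,
\qquad \|E^1\|_1+\|E^2\|_1\le C .
\end{equation}
Since $\Pi$ is quadratic, $f_\e=Du_\e^Tm_\e+E^1$ with
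\[
E^1(x)=\Div\big(\Pi(U)_\e-\Pi(U_\e)\big)(x)
=\int\Pi\big(U(y)-U_\e(x)\big)\nabla\rho_\e(x-y)\,dy .
\]
The first line of (\ref{increments}) gives
$\|E^1\|_1\le C\e\int|\nabla\rho_\e(z)|(1+|z|/\e)^2dz\le C$.

Next,
$\partial_j(u_jm_i)_\e(x)=\langle u_i,\,u\cdot(\nabla\rho_\e)(x-\cdot)\rangle_{H^1}$.
In the second factor write
\[
u(y)=u_\e(x)+Du_\e(x)(y-x)+e_x(y).
\]
The Gaussian satisfies
$z_l\partial_j\rho_\e=-\delta_{jl}\rho_\e-\e^2\partial_j\partial_l\rho_\e$.
Therefore the constant and linear terms contribute exactly
$\partial_j(u_{\e,j}m_\e)+\e^2(\partial_lu_{\e,j})\partial_j\partial_lm_\e$.
Put $\psi_x(y)=e_x(y)\cdot(\nabla\rho_\e)(x-y)$. Since
$\int\nabla\psi_x\,dy=0$, the remaining term is
\[
E^2(x)=\int u(y)\psi_x(y)\,dy
+\int\big(Du(y)-Du_\e(x)\big)\nabla\psi_x(y)\,dy .
\]
Here
$|\nabla\psi_x(y)|\le|e_x(y)|\,|\nabla^2\rho_\e(x-y)|
+|Du(y)-Du_\e(x)|\,|\nabla\rho_\e(x-y)|$.
Substitute $y=x+z$, apply the Cauchy--Schwarz inequality in $x$, and use
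(\ref{increments}). The result is
\[
\|E^2\|_1\le C\big(\e^{3/2}\e^{-1}+\e^{1/2}\e^{3/2}\e^{-2}
+\e^{1/2}\e^{1/2}\e^{-1}\big)\le C ,
\]
which proves (\ref{mollified}).

\smallskip\noindent\emph{Step 4: iteration over scales.}
Let $M(t,\e)=\|m_\e(t)\|_1$. The nonlinear terms in (\ref{weak}) are
derivatives of order at most two of functions bounded in $L^1$. This gives
the crude bound $M(t,\e)\le C\e^{-2}$. From
$m_\e=\rho_{\sqrt3\e/2}*m_{\e/2}$ we obtain
\[
\|m_\e\|_1+\e^2\|\nabla^2m_\e\|_1\le CM(t,\e/2).
\]
The left side of (\ref{mollified}) is a continuity operator with smooth
velocity, and its evolution preserves $L^1$ norms. Hence
\[
M(t,\e)\le C_1+C_2\int_0^tL(\tau)M(\tau,\e/2)\,d\tau .
\]
Iterating $k$ times and then using the crude bound, we find
\[
M(t,\e)\le C_1e^{C_2\Lambda(t)}
+\frac{(C_2\Lambda(t))^k}{k!}\,C\,4^k\e^{-2}.
\]
The last term tends to zero as $k\to\infty$. Thus $m_\e(t)$ is bounded in
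$L^1$ uniformly in $\e$ and $t$, which proves the proposition.
\end{proof}

\section{The Force Exerted by a Measure on Itself}\label{sec:force}

Time plays no role in this section. The matrix $Du$ is defined only Lebesgue
almost everywhere, and we need its values on a possibly singular measure. Set
\[
D^*u(x)=\lim_{\e\to0}Du_\e(x)
\]
where the limit exists, and $D^*u(x)=0$ elsewhere. This is a Borel function
bounded by $\|Du\|_\infty$. On a smooth sheet across which $Du$ has one-sided
limits, $D^*u$ is their mean.

\paragraph{Mollification and Principal Values.}
For a finite signed measure $\nu$, let
\[
R_r\nu(x)=\int_{|x-y|>r}\frac{x-y}{|x-y|^n}\,d\nu(y).
\]
The symbol $\pv$ denotes the limit of integrals over $|x-y|>r$ as $r\to0$.
Put $\gamma(\tau)=\int_{|z|<\tau}\rho_1$. By Newton's theorem, the
mollification of $z/|z|^n$ is $\gamma(|z|/\e)\,z/|z|^n$. For $v=G*\nu$,
(\ref{Gsplit}) therefore gives
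\begin{equation}\label{newton}
\begin{aligned}
\nabla v_\e(x)-W_\e*\nu(x)
&=-c_n\int\gamma\Big(\frac{|x-y|}{\e}\Big)\frac{x-y}{|x-y|^n}\,d\nu(y)\\
&=-c_n\int_0^\infty R_{\e\tau}\nu(x)\,\gamma'(\tau)\,d\tau ,
\end{aligned}
\end{equation}
where $|W_\e|\le C(1+G)$ for $\e\le1$.

\begin{lemma}\label{lem:pv}
Let $v=G*\nu$, and suppose that $\int G(x-y)\,d|\nu|(y)<\infty$ at a point
$x$. Then $v_\e(x)\to\int G(x-y)\,d\nu(y)$. If
$\pv\int\nabla G(x-y)\,d\nu(y)$ exists, then $\nabla v_\e(x)$ converges to it.
\end{lemma}

\begin{proof}
The hypothesis excludes an atom at $x$, and dominated convergence applies to
$G_\e*\nu(x)$ and $W_\e*\nu(x)$. If the principal value exists, then
$R_r\nu(x)$ converges as $r\to0$ and is bounded for $r>0$. So dominated
convergence also applies to the last integral in (\ref{newton}).
\end{proof}

\paragraph{Results Quoted from Geometric Measure Theory.}
For a finite positive measure $\sigma$, let
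\[
\Theta(\sigma,x)=\limsup_{r\to0}r^{1-n}\sigma(B_r(x)),\qquad
\Sigma(\sigma)=\{x:\Theta(\sigma,x)>0\}.
\]
The density theorem \citep[Theorem 6.9]{Ma} gives three facts.
\begin{itemize}
\item[(D1)] $\Sigma(\sigma)$ has $\sigma$-finite Hausdorff measure $\Hn$, and
each of its $\sigma$-null subsets is $\Hn$-null.
\item[(D2)] The measure $\sigma$ vanishes on every Borel set of
$\sigma$-finite $\Hn$ measure disjoint from $\Sigma(\sigma)$.
\item[(D3)] The set where $\Theta(\sigma,\cdot)=\infty$ is $\Hn$-null.
\end{itemize}
A set is \emph{rectifiable} if, up to an $\Hn$-null set, it is contained in
countably many $C^1$ hypersurfaces.

\begin{theorem}[Quoted]\label{thm:riesz}
Let $\sigma$ be a finite positive measure on $\R^n$ such that
$\sigma(B_r(x))\le Cr^{n-1}$ and $|R_r\sigma(x)|\le C$ for all $x$ and $r$.
Then $\Sigma(\sigma)$ is rectifiable. Moreover, for every finite signed
measure $\nu$, the limit $\lim_{r\to0}R_r\nu(x)$ exists for $\sigma$-almost
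every $x$.
\end{theorem}

The sources are as follows. The $T1$ theorem of \citet{NTrV} makes the Riesz
transform bounded on $L^2(\sigma)$. On each set $\{\Theta>1/j\}$ the measure
$\sigma$ is comparable to $\Hn$, so this set is rectifiable by
\citet[Theorem 1.1]{NToV}, which builds on \citet{ENV}. The existence of
principal values is classical on rectifiable sets, and it is the theorem of
\citet{MV} on the set of zero density. See \citet[\S1]{JM} for this
combination, stated for arbitrary $\nu$.

\paragraph{Reduction to Positive Measures.}
Call a finite positive measure $\sigma$ \emph{admissible} if
$w=G*\sigma\in W^{1,\infty}$. Such a measure satisfies the hypotheses of
Theorem~\ref{thm:riesz}. Indeed, testing $Aw=\sigma$ with a cutoff of $B_r(x)$
gives the growth bound for $r\le1$. The growth bound in turn controls both
$W_r*\sigma$ and the difference between $R_r\sigma$ and the smoothly truncated
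integral in (\ref{newton}) with $\e=r$. So
$|R_r\sigma|\le C\|\nabla w\|_\infty+C$ for $r\le1$. For $r>1$ both bounds
follow from $\|\sigma\|<\infty$.

The components of $m$ have no sign, and their positive parts need not be
admissible. The next lemma deals with this. It is related to the comparison
between Lipschitz harmonic capacity and its positive version, proved by
\citet{Vo} using $Tb$ theorems. Our proof uses two classical properties of
the obstacle problem: the inequality of \citet{LS}, and the fact that the
solution inherits the Lipschitz constant of the obstacle (compare
\citealp{Si}).

\begin{lemma}\label{lem:obstacle}
Let $v\in H^1\cap W^{1,\infty}$ be a scalar function such that $\lambda=Av$
is a finite signed measure. For each $\delta>0$ there is an admissible
$\sigma\le\lambda^+$ with $\|\lambda^+-\sigma\|\le\delta$.
\end{lemma}

\begin{proof}
Choose $\chi\in C_c^\infty$ with $0\le\chi\le1$ and
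$\int\chi\,d\lambda\ge\|\lambda^+\|-\delta$. The function
\[
\psi=G*(\chi\lambda)=\chi v+G*(2\nabla\chi\cdot\nabla v+v\Delta\chi)
\]
lies in $H^1\cap L^1$ and is Lipschitz, say with constant $\ell$. Fix $\e$,
and let $w$ minimize the $H^1$ norm among functions $w\ge\psi_\e$. The
Lewy--Stampacchia inequality (see \citealp{GM}, for a general version) states
that $0\le Aw\le(A\psi_\e)^+$. Thus $\sigma^\e=Aw$ satisfies
\begin{equation}\label{LS}
0\le\sigma^\e\le(\lambda^+)_\e,\qquad
\int\sigma^\e=\int w\ge\int\psi_\e=\int\chi\,d\lambda .
\end{equation}

We show that $w$ is $\ell$-Lipschitz. For $h\ne0$ put
$\tilde w=w(\cdot+h)+\ell|h|$ and $\phi=(w-\tilde w)^+\in H^1\cap L^1$. Then
$\tilde w\ge\psi_\e$, so $w-\phi=\min(w,\tilde w)$ is a competitor. The
variational inequality gives $\langle w,\phi\rangle_{H^1}\le0$. Since
$A\tilde w\ge0$, we also have
$\int(\tilde w\phi+\nabla\tilde w\cdot\nabla\phi)\ge0$. Subtraction gives
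$\|\phi\|_{H^1}^2\le0$, that is, $w\le w(\cdot+h)+\ell|h|$.

By (\ref{LS}), the measures $\sigma^\e$ are bounded and tight as $\e\to0$. Any
weak limit $\sigma$ satisfies $0\le\sigma\le\lambda^+$ and
$\|\sigma\|\ge\|\lambda^+\|-\delta$. Its potential $G*\sigma$ is
$\ell$-Lipschitz and integrable, hence bounded.
\end{proof}

\begin{proposition}\label{prop:force}
Let $u\in H^1\cap W^{1,\infty}$, and suppose that $m=Au$ is a finite measure.
\begin{itemize}
\item[\rm(i)] The measure $|m|$ vanishes on $\Hn$-null sets, and
$\Sigma(|m|)$ is rectifiable.
\item[\rm(ii)] For $|m|$-almost every $x$, the limit defining $D^*u(x)$
exists, and
\[
u(x)=\int G(x-y)\,dm(y),\qquad
(D^*u)_{ij}(x)=\pv\int\partial_jG(x-y)\,dm_i(y).
\]
The first integral converges absolutely.
\item[\rm(iii)] The distribution $f=\Div\Pi(U)$ is the measure $(D^*u)^Tm$.
\end{itemize}
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:obstacle} to $\pm u_1,\dots,\pm u_n$ with
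$\delta=1,\frac12,\frac13,\dots$. We obtain a sequence of admissible measures
$\sigma_k$ such that a Borel set which is null for every $\sigma_k$ is null
for $|m|$.

(i) Each $\sigma_k$ vanishes on $\Hn$-null sets by its growth bound, so $|m|$
does too. By (D1) and (D2), the set
$\Sigma(|m|)\setminus\bigcup_k\Sigma(\sigma_k)$ is null for every $\sigma_k$.
It is therefore $|m|$-null, and so $\Hn$-null by (D1). Each
$\Sigma(\sigma_k)$ is rectifiable by Theorem~\ref{thm:riesz}.

(ii) By (i) and (D3), $\Theta(|m|,x)<\infty$ for $|m|$-almost every $x$. At
such a point $\int G(x-y)\,d|m|(y)<\infty$, by (\ref{Gbounds}). By
Theorem~\ref{thm:riesz}, the set where some $R_rm_i$ fails to converge is
null for every $\sigma_k$, hence for $|m|$. Now use (\ref{Gsplit}) and
Lemma~\ref{lem:pv}.

(iii) Let $X$ be a test vector field. Since $U_\e\to U$ in $L^2$,
\[
\langle f,X\rangle=\lim_{\e\to0}\int m_\e\cdot(Du_\e X)\,dx
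=\lim_{\e\to0}\int\rho_\e*(Du_\e X)\cdot dm .
\]
We have $\rho_\e*(Du_\e X)=Du_{\sqrt2\e}X+O(\e)$ uniformly, because $Du$ is
bounded and $X$ is Lipschitz. By (ii) and dominated convergence,
\begin{equation}\label{forcelimit}
\langle f,X\rangle=\lim_{\e\to0}\int(Du_\e X)\cdot dm
=\int(D^*u\,X)\cdot dm .
\end{equation}
This is the assertion.
\end{proof}

\section{Completeness of the Singular Solution Momentum Map}\label{sec:main}

\paragraph{The Ansatz is the General Measure-valued Solution.}
For a Lipschitz solution $u$ and each $s\in\R^n$, define the matrix $F(t,s)$
by
\begin{equation}\label{defF}
\dot F=\Gamma F,\qquad F(0,s)=I,\qquad
\Gamma(t,s)=D^*u\big(t,\eta_t(s)\big).
\end{equation}
This linear equation is uniquely solvable, since $\Gamma$ is Borel and
$|\Gamma|\le L(t)$.

\begin{theorem}\label{thm:main}
Let $n\ge2$.
\begin{itemize}
\item[\rm(a)] Let $u$ be a Lipschitz solution on $[0,T]$ whose initial
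momentum is a finite measure. Take $S=\R^n$ and $\mu=|m(0)|$, and write
$m(0)=P_0\mu$ with $|P_0|=1$. Then, for every $t\in[0,T]$,
\begin{equation}\label{representation}
m(t)=\J\big(Q(t),P(t)\big),\qquad Q(t)=\eta_t,\quad P(t)=F(t)^{-T}P_0 .
\end{equation}
The pair $(Q,P)$ solves the canonical equations \textup{(\ref{canon})},
$H(Q,P)$ is constant, and $e^{-\Lambda(t)}\le|P(t,s)|\le e^{\Lambda(t)}$.
\item[\rm(b)] Conversely, let $(Q,P)$ solve \textup{(\ref{canon})} over any
finite measure space. If $u=G*\J(Q,P)$ is bounded in $H^1$ and satisfies
\textup{(\ref{lip})}, then $u$ is a Lipschitz solution of EPDiff.
\end{itemize}
\end{theorem}

\begin{proof}
(a) By Proposition~\ref{prop:persist}, $m(t)$ is a bounded curve of measures.
It is continuous in distributions, hence weak$^*$ continuous.
Proposition~\ref{prop:force} applies at almost every time, so (\ref{weak})
becomes
\[
\partial_tm+\partial_j(u_jm)=-(D^*u)^Tm ,
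\]
where all products are products of a function and a measure.

Let $\eta^\e$ be the flow of $u_\e$, which converges uniformly to $\eta$. Fix
$t$ and $X\in C_c^\infty$, and test the equation on $[0,t]$ with
$X\circ\eta^\e_t\circ(\eta^\e_\tau)^{-1}$. These fields are transported by
$u_\e$ and have uniformly bounded gradients. Since
$\|u-u_\e\|_\infty\le C\e L$, the transport terms tend to zero with $\e$. In
the limit we find that $\nu_t=(\eta_t^{-1})_\#m(t)$ satisfies
\[
\nu_t=m(0)-\int_0^t\Gamma(\tau)^T\nu_\tau\,d\tau .
\]
The function $P=F^{-T}P_0$ solves $\dot P=-\Gamma^TP$, so $P(t)\mu$ satisfies
the same integral equation. Gronwall's inequality for the total variation of
the difference gives $\nu_t=P(t)\mu$. This is (\ref{representation}).

The bounds on $|P|$ follow from $|\dot P|\le L|P|$. They show that
$|m(t)|=(\eta_t)_\#(|P|\mu)$ and $(\eta_t)_\#\mu$ have the same null sets. So,
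for almost every $(t,s)$, Proposition~\ref{prop:force}(ii) holds at
$x=Q(t,s)$. It turns the equations $\dot Q=u(Q)$ and
$\dot P=-D^*u(Q)^TP$ into (\ref{canon}). Finally,
$H=\frac12\|u\|_{H^1}^2$ is constant by Proposition~\ref{prop:persist}.

(b) Put $m=\J(Q,P)$. For almost every $(t,s)$, Lemma~\ref{lem:pv} applies at
$x=Q(t,s)$ to the components of $m(t)$ and to the scalar measure
$P(t,s)\cdot m(t)$. It gives
\[
\dot Q=u(Q),\qquad \dot P=-\lim_{\e\to0}Du_\e(Q)^TP .
\]
Hence $|\dot Q|\le L$ and
$|\dot P|\le L|P|\le Le^{\Lambda(T)}|P(0)|$. For $X\in C_c^\infty$, the
function $\int P\cdot X(Q)\,d\mu$ is therefore absolutely continuous in $t$,
and
\[
\frac{d}{dt}\int X\cdot dm
=\int(DX\,u)\cdot dm-\lim_{\e\to0}\int(Du_\e X)\cdot dm .
\]
By (\ref{forcelimit}), this is (\ref{weak}). Continuity against test fields
and boundedness in $H^1$ give weak continuity in $H^1$.
\end{proof}

\paragraph{The Equations are Hamiltonian.}
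At any state with $u\in H^1\cap W^{1,\infty}$, the right sides of
(\ref{canon}) are the derivatives of $H$. Since $H$ is quadratic in $P$,
(\ref{pairing}) gives $\delta H/\delta P=u\circ Q$ for variations of finite
energy. To vary $Q$, let $\varphi=\mathrm{id}+\theta X$ with
$X\in C_c^\infty$. Then
\[
H(\varphi\circ Q,P)=\max_{w\in H^1}
\Big[\langle m,w\rangle-\tfrac12\int\big(|w|^2+|Dw\,(D\varphi)^{-1}|^2\big)
\det D\varphi\,dx\Big].
\]
For small $\theta$ the quadratic form is coercive and depends smoothly on
$\theta$. At $\theta=0$ the maximizer is $u$, so the derivative there is
\[
-\int\Pi(U):DX\,dx=\langle f,X\rangle
=\int_S\big(D^*u(Q)^TP\big)\cdot X(Q)\,d\mu .
\]
Thus the principal value in (\ref{canon}) is the one that the Hamiltonian
prescribes.

\paragraph{Uniqueness.}
The representation allows two solutions to be compared on their common
label space.

\begin{theorem}\label{thm:unique}
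Let $u^1$ and $u^2$ be Lipschitz solutions with the same initial momentum,
which is a finite measure. If $u^2$ is bounded in $W^{1,\infty}$, then
$u^1=u^2$.
\end{theorem}

\begin{proof}
For either solution put $V=u\circ\eta$, $\nu=P\mu$ and
$\widetilde U=U\circ\eta=(V,DV(D\eta)^{-1})$. For $Y\in C_c^\infty$, use the
Lipschitz field $Y\circ\eta_t^{-1}$ in (\ref{pairing}) and, after
mollification, in Proposition~\ref{prop:force}(iii). A change of variables
gives
\begin{align}
\langle\nu,Y\rangle&=\int\Big[V\cdot Y+
\big(DV(D\eta)^{-1}\big):\big(DY(D\eta)^{-1}\big)\Big]\,|\det D\eta|\,dx,
\label{legendre}\\
\frac{d}{dt}\langle\nu,Y\rangle&=
\int\Pi(\widetilde U):\big(DY(D\eta)^{-1}\big)\,|\det D\eta|\,dx .
\label{piola}
\end{align}
Let $y=\|D\eta^1-D\eta^2\|_2$ and $z=\|\nu^1-\nu^2\|_{H^{-1}}$. Both are
bounded in $t$, because $V$ is bounded in $H^1$ and
$\eta_t=\mathrm{id}+\int_0^tV$.

The bilinear form in (\ref{legendre}) is uniformly coercive on $H^1$. On the
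matrices that occur, its coefficients are Lipschitz functions of $D\eta$.
Subtract the two copies of (\ref{legendre}), and let the difference of the
coefficients act on $V^2$, which is bounded in $W^{1,\infty}$. This yields
\[
\|V^1-V^2\|_{H^1}\le C(y+z),\qquad\text{and hence}\qquad
\|\widetilde U^1-\widetilde U^2\|_2\le C(y+z).
\]
The first bound gives $y(t)\le C\int_0^t(y+z)$. Treat (\ref{piola}) in the
same way, using
$|\Pi(\widetilde U^1)-\Pi(\widetilde U^2)|
\le C(1+L_1)|\widetilde U^1-\widetilde U^2|$, where
$L_1=\|U^1\|_\infty$. We obtain $z(t)\le C\int_0^t(1+L_1)(y+z)$. By
Gronwall's inequality $y=z=0$. Thus $V^1=V^2$ and $\eta^1=\eta^2$, so
$u^1=u^2$.
\end{proof}

\paragraph{Sharpness of the Hypothesis.}
The next example is a spherical version of the peakon--antipeakon collision
of \citet{CH}, started at the moment of collision. Concentric circular
peakons were studied by \citet{HPS}.

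\begin{proposition}\label{prop:sharp}
For every $n\ge2$ there is a weak solution with $u(0)=0$ and $L(t)\le C/t$
whose momentum is a nonzero finite measure for all $t\in(0,T]$. Hence
Theorems~\ref{thm:main}\textup{(a)} and~\ref{thm:unique} fail if $L\in L^1$
is replaced by $L\in L^{1,\infty}$.
\end{proposition}

\begin{proof}
Let $S$ be two copies of the unit sphere, each with normalized measure. Put
$Q^a(s)=r_as$ and $P^a(s)=p_as$ for $a=1,2$, where $r_1<r_2$. Solving the
radial form of $Au=m$ gives
\[
u=\sum_ap_aK(|x|,r_a)\frac{x}{|x|},\qquad
K(r,r')=\alpha\big(\min(r,r')\big)\,\beta\big(\max(r,r')\big).
\]
Here $\alpha=c_nr^{1-n/2}I_{n/2}(r)$ and $\beta=r^{1-n/2}K_{n/2}(r)$ in terms
of modified Bessel functions, so that $\alpha'\beta-\alpha\beta'=c_nr^{1-n}$.
On the spheres, $D^*u$ is the mean of the one-sided limits of $Du$. Therefore
(\ref{canon}) reduces to Hamilton's equations for
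\[
H=\tfrac12\big(p_1^2\alpha_1\beta_1+2p_1p_2\alpha_1\beta_2
+p_2^2\alpha_2\beta_2\big),\qquad \alpha_a=\alpha(r_a),\quad
\beta_a=\beta(r_a).
\]
Make the substitution
\[
r_1=r,\qquad r_2=r+z^2,\qquad p_1=p-\frac{w}{2z},\qquad p_2=\frac{w}{2z}.
\]
It is canonical, since $p_1dr_1+p_2dr_2=p\,dr+w\,dz$, and it gives
\[
H=\frac{p^2}{2}\alpha_1\beta_1
+\frac{pw}{2}\,\frac{\alpha_1(\beta_2-\beta_1)}{z}
+\frac{w^2}{8}\,\frac{\alpha_1\beta_1-2\alpha_1\beta_2+\alpha_2\beta_2}{z^2}.
\]
This function extends smoothly across $z=0$, where it equals
$\frac12p^2\alpha(r)\beta(r)+\frac18c_nr^{1-n}w^2$.

Take the trajectory starting from $(r,z,p,w)=(1,0,0,1)$. Then
$z=c_nt/4+O(t^2)$ and $p=O(t)$. For small $t>0$ we have
$L(t)\le C(|p_1|+|p_2|)\le C/t$, and $u$ satisfies (\ref{weak}) by
Theorem~\ref{thm:main}(b). Since $K$ is Lipschitz in $r'$ near $1$, uniformly
in $r$, we also have $\|u\|_\infty\le C(|p|+|wz|)=O(t)$. The norm
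$\|u\|_{H^1}^2=2H$ is a positive constant. Hence $u(t)\rightharpoonup0$ in
$H^1$ as $t\to0$, while $m(t)\ne0$ for $t>0$.
\end{proof}

\section{The Geometry of the Measure-valued Solutions}\label{sec:geom}

Throughout this section, $u$, $\mu$, $Q$ and $P$ are as in
Theorem~\ref{thm:main}(a).

\paragraph{Sheets.}
Write $m=m^{\rm sh}+m^{\rm c}+m^{\rm ac}$. The \emph{sheet part}
$m^{\rm sh}$ is the restriction of $m$ to $\Sigma(|m|)$, the part $m^{\rm ac}$
is absolutely continuous with respect to Lebesgue measure, and the
\emph{Cantor part} $m^{\rm c}$ is the remaining singular part.

\begin{corollary}\label{cor:sheets}
For every $t\in[0,T]$, the measure $m(t)$ vanishes on $\Hn$-null sets, its
sheet part lies on a rectifiable set, and its Cantor part vanishes on sets of
finite $\Hn$ measure. Each of the three parts of $m(t)$ is obtained from the
same part of $m(0)$ by $\nu\mapsto(\eta_t)_\#(F(t)^{-T}\nu)$. Moreover,
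$\supp m(t)=\eta_t(\supp m(0))$.
\end{corollary}

\begin{proof}
At $t=0$ use Proposition~\ref{prop:force}(i) and (D2). At time $t$, the measure
$|m(t)|$ is comparable to $(\eta_t)_\#|m(0)|$. A bi-Lipschitz map preserves
positivity of the upper density, rectifiability, Lebesgue null sets, and sets
of zero or finite $\Hn$ measure.
\end{proof}

Thus the hypersurfaces that the ansatz postulates are forced, in the
rectifiable sense, on any momentum carried by a set of finite $\Hn$ measure.
While $\Lambda$ is finite, sheets cannot be created, destroyed or
reconnected. If the reconnections described in \citet{HM} are exact changes
in the topology of the support, they require $\Lambda$ to diverge.

\paragraph{The Second Leg of the Dual Pair.}
When $S$ is a manifold, the momentum map for reparametrizations is the
one-form density $P\cdot dQ$, and its conservation is Kelvin's theorem. A
general measure has no smooth structure, but it has tangent directions.

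Call $v\in L^\infty(\mu;\R^n)$ \emph{tangent to $\mu$} if for each Lipschitz
function $\phi$ there is $\partial_v\phi\in L^\infty(\mu)$ with the following
property. Whenever $\phi^k\in C^1$ are uniformly Lipschitz and converge
uniformly to $\phi$, we have $v\cdot\nabla\phi^k\to\partial_v\phi$ weak$^*$ in
$L^\infty(\mu)$. By a diagonal argument, $\partial_v$ has the same continuity
along sequences of Lipschitz functions.

Derivatives are weak$^*$ continuous on $\R^n$ and on $C^1$ hypersurfaces. So
the tangent fields include all bounded fields carried by the absolutely
continuous part, and all bounded fields carried by the sheets and tangent to
them. In general they are described by the decomposability bundle of
\citet{AM}; see \citet{ABM}. We do not need that description.

\begin{theorem}\label{thm:kelvin}
If $v$ is tangent to $\mu$, then for every $t$ we have
$\partial_vQ(t)=F(t)v$, and hence
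\[
P(t)\cdot\partial_vQ(t)=P_0\cdot v\qquad\mu\text{-almost everywhere.}
\]
\end{theorem}

\begin{proof}
Approximating $\eta_\tau$ by its mollifications gives the chain rule
$\partial_v(u_\e\circ\eta_\tau)=Du_\e(\eta_\tau)\,\partial_v\eta_\tau$. For
almost every $\tau$, the proof of Theorem~\ref{thm:main} shows that
$Du_\e(\eta_\tau)\to\Gamma(\tau)$ boundedly and $\mu$-almost everywhere. Hence
$\partial_v(u\circ\eta_\tau)=\Gamma(\tau)\,\partial_v\eta_\tau$.

Apply $\partial_v$ to $\eta_t=\mathrm{id}+\int_0^tu\circ\eta_\tau\,d\tau$.
It commutes with the integral, by mollification in $x$ and dominated
convergence in $\tau$. We obtain
\[
\partial_v\eta_t=v+\int_0^t\Gamma(\tau)\,\partial_v\eta_\tau\,d\tau
\qquad\text{in }L^2(\mu).
\]
The only bounded solution of this linear equation is $F(t)v$. The last
assertion follows from $P=F^{-T}P_0$.
\end{proof}

For smooth velocities $F=D\eta_t$, and (\ref{representation}) is motion on a
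coadjoint orbit. In general $\eta_t$ need not be differentiable at any point
of the support of $\mu$. Theorem~\ref{thm:kelvin} says that $F$ still equals
its derivative in all tangent directions.

\section{Smoothness of the Canonical Equations}\label{sec:smooth}

\citet{HM} asked whether the equations for $(Q,P)$ define a smooth vector
field, as the Lagrangian fluid equations do in \citet{EM}. We prove this for
finite Borel measures $\mu$ on $S=\R^n$ that satisfy
\begin{equation}\label{kato}
\kappa=\sup_x\int|x-y|^{1-n}\,d\mu(y)<\infty .
\end{equation}
The condition holds if $\mu(B_r(x))\le Cr^d$ for some $d>n-1$. Let
$\mathcal O$ be the set of maps $Q\in\mathrm{id}+W^{1,\infty}(\R^n;\R^n)$
such that $|Q(x)-Q(y)|\ge c|x-y|$ for some $c>0$. It is open, and by
invariance of domain its elements are homeomorphisms of $\R^n$.

\begin{theorem}\label{thm:exist}
Under \textup{(\ref{kato})}, the equations \textup{(\ref{canon})} define a
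$C^\infty$ vector field on $\mathcal O\times L^\infty(\mu;\R^n)$. For each
$P_0\in L^\infty(\mu;\R^n)$, EPDiff has a unique Lipschitz solution with
$m(0)=P_0\mu$ on the compact subintervals of a maximal interval $[0,T^*)$. If
$T^*<\infty$, then $\int_0^{T^*}L\,dt=\infty$.
\end{theorem}

\begin{proof}
For $q\in W^{1,\infty}$ write $\hat q=q(x)-q(y)$, so that
$|\hat q|\le2\|q\|_{W^{1,\infty}}\min(1,|x-y|)$. The $j$th derivatives in $Q$
of the two kernels in (\ref{canon}) are
\[
K_j=\nabla^jG\big(Q(x)-Q(y)\big)[\hat q_1,\dots,\hat q_j],\qquad
K_j'=\nabla^{j+1}G\big(Q(x)-Q(y)\big)[\hat q_1,\dots,\hat q_j,\,\cdot\,].
\]
By (\ref{Gbounds}), for every $j\ge0$,
\[
|K_j|+|\nabla_xK_j|+|K_j'|\le C_j\,|x-y|^{1-n}\prod_i\|q_i\|_{W^{1,\infty}},
\]
where $C_j$ depends only on $n$, $j$, $c$ and $\|DQ\|_\infty$. Since $n\ge2$,
the point $x=y$ is removable and $K_j(\cdot,y)\in W^{1,1}_{\rm loc}$. By
Fubini's theorem and (\ref{kato}), $\int K_jP(y)\,d\mu(y)$ is bounded in
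$W^{1,\infty}$. Likewise $\int K_j'\,(P(x)\cdot P(y))\,d\mu(y)$ is bounded in
$L^\infty(\mu)$.

We also have $|K_j|\le C|x-y|^{3/2-n}$, so the part of the first integral over
$|x-y|<r$ is at most $C\kappa r^{1/2}$. That integral is thus continuous, and
it equals its Lipschitz representative at every point. The dependence on $P$
is polynomial, and Taylor's formula under the integral now proves smoothness.

Picard's theorem gives a solution with data $(\mathrm{id},P_0)$. Its time of
existence from any state depends only on $\kappa$ and on bounds for $1/c$,
$\|Q-\mathrm{id}\|_{W^{1,\infty}}$ and $\|P\|_\infty$. On compact time
intervals, the velocity $u=G*\J(Q,P)=\dot Q\circ Q^{-1}$ is bounded in
$W^{1,\infty}$ and in $W^{1,1}$, hence in $H^1$. It is a Lipschitz solution by
Theorem~\ref{thm:main}(b), and it is unique by Theorem~\ref{thm:unique}.
Finally, $Q$ is the flow of $u$ and $|\dot P|\le L|P|$. So $\int L\,dt$
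controls the three quantities above, and the solution continues as long as
this integral is finite.
\end{proof}

\paragraph{Cantor Dust.}
For $0<a<\frac12$, let $C_a\subset[0,1]$ be the Cantor set obtained by keeping,
at each stage, the two end intervals of relative length $a$. The product
$C_a^n\subset\R^n$ has dimension $d=n\log2/\log(1/a)$, which takes every value
in $(0,n)$.

\begin{corollary}
There is a nonzero Lipschitz solution whose initial momentum is a finite
measure supported on $C_a^n$ if and only if $d>n-1$. The momentum of such a
solution remains on a bi-Lipschitz image of $C_a^n$.
\end{corollary}

\begin{proof}
The natural measure on $C_a^n$ satisfies $\mu(B_r)\le Cr^d$, so
Theorem~\ref{thm:exist} applies when $d>n-1$. If $d\le n-1$, then
$\Hn(C_a^n)<\infty$. By Corollary~\ref{cor:sheets}, $m(0)$ is then carried by a
rectifiable subset of $C_a^n$. The projections of this subset on the $n$
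coordinate hyperplanes lie in copies of $C_a^{n-1}$, which are Lebesgue null.
By the area formula the subset is $\Hn$-null. Hence $m(0)=0$, and $u=0$ by
Theorem~\ref{thm:main}. The last assertion is part of
Corollary~\ref{cor:sheets}.
\end{proof}

\section{Open Problems and Future Directions}\label{sec:future}

\paragraph{Existence.}
Theorem~\ref{thm:main} describes every measure-valued Lipschitz solution. It
does not assert that each Lipschitz initial velocity with measure-valued
momentum generates one. Our existence theorem requires (\ref{kato}), which
excludes sheets. A characterization of the initial measures that generate
Lipschitz solutions remains to be found.

\paragraph{Uniqueness.}
In Theorem~\ref{thm:unique}, one of the two solutions has bounded Lipschitz
norm. We do not know whether (\ref{lip}) for both is enough.

\paragraph{Other Metrics.}
The momentum map does not depend on the Lagrangian, but our proof of its
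completeness does. Lemma~\ref{lem:obstacle} uses the fact that $A$ acts on
each component separately and has a maximum principle. Metrics that couple
the components, such as the $H(\Div)$ metric of shallow water theory, would
require a different argument.

\end{document}
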